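# Local stationarity at every late time for deterministic sweep Gibbs samplers and reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long a slowly mixing Markov chain can keep dissipating relative entropy at a visible rate. Existing guarantees of local stationarity, or of small relative Fisher information, hold at a randomly chosen time. We prove a guarantee for every late time, with no assumption on the target distribution. If a deterministic sweep Gibbs sampler with $K$ components starts from a density bounded by $e^R$, then sweep $t$ dissipates at most $CKR^{3/2}/t$ units of entropy for all $t\ge CKR\log R$. Examples show that the dependence on each of $K$, $R$ and $t$ is optimal. For reversible chains in continuous time, including Langevin diffusions, the bound is $CR^{3/2}/t$ for all $t>0$. The main tool is a sharp $L^p$ estimate, as $p\downarrow1$, for differences of successive powers of a product of conditional expectations.

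## 1 Introduction

Markov chain Monte Carlo (MCMC) algorithms are often run for far less than their mixing time. The law $\mu_t$ of the chain then stays far from the target $\pi$, but it may still have nearly the correct conditional distributions. A standard measure of this local equilibrium is the entropy dissipation
$$D_t=\mathrm{KL}(\mu_t\,\|\,\pi)-\mathrm{KL}(\mu_{t+1}\,\|\,\pi),\tag{1}$$
where KL denotes relative entropy. The $D_t$ are nonnegative and telescope. Hence, if $\mathrm{KL}(\mu_0\|\pi)\le R$, then
$$M^{-1}\sum_{t=0}^{M-1}D_t\le R/M,\tag{2}$$
however slowly the chain mixes.

Several recent developments rest on versions of (2). Balasubramanian et al. (2022) showed that time-averaged Langevin Monte Carlo has small relative Fisher information for non-log-concave targets. The query complexity of reaching small Fisher information was studied further by Chewi et al. (2023), Chewi and Wibisono (2026), and Chen et al. (2026). In Liu et al. (2024), laws with small dissipation were named *locally stationary* and were used to show that Glauber dynamics solves optimization and inference problems without mixing. Their general theorem gives local stationarity at a uniformly random time.

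These results leave open how long one must wait until *every* later iterate is locally stationary. Inequality (2) does not decide this, because $D_t$ need not decrease. A chain can appear settled and then release most of its entropy in a short burst. In non-convex optimization the analogous waiting time is unbounded, since gradient descent can linger near a saddle point for arbitrarily long.

In this work, we determine the worst-case waiting time up to an absolute constant. For a $K$-component deterministic sweep Gibbs sampler with $d\mu_0/d\pi\le e^R$, we show that $D_t\le\varepsilon$ for all
$$t\ge CKR^{3/2}/\varepsilon,\qquad 0<\varepsilon\le1.$$
We give a matching lower bound when $R$ is at least of order $\log^2K$ and $\varepsilon$ is small. Thus the price of dropping the random time in (2) is a factor $K\sqrt R$. For finite reversible chains, the setting of Liu et al. (2024), the price is $\sqrt R$ with $R=\log(1/\pi_{\min})$.

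The main technical difficulty is that $L^2$ estimates lose a factor exponential in $R$. We must therefore work in $L^p$ with $p=1+1/R$ and track the exact dependence on $p$. For reversible semigroups the required estimate follows from Liskevich and Perelmuter (1995), but a sweep is neither reversible nor continuous in time. We show that the sweep operator remains a contraction when it is given certain *complex* holding probabilities. The proof subtracts one mean-zero term for each update, which reduces the claim to an inequality for polygons in the plane.

Section 2 sets up notation, and Section 3 gives the assumptions and main results. Section 4 compares them with earlier work. Section 5 contains examples, and Section 6 lists some remaining questions. Proofs are in the appendices.

## 2 Sweeps, local stationarity, and notation

### 2.1 $K$-component samplers

Let $\pi$ be a probability measure on a standard Borel space $X$, and let $K\ge2$. For $k=1,\dots,K$, let $\mathscr G_k=\sigma(\varphi_k)$, where $\varphi_k$ is a measurable map from $X$ to a standard Borel space. The *Gibbs kernel* $\Pi_k$ redraws the state from $\pi$ conditionally on $\varphi_k$, so that $\Pi_kf=E_\pi(f\mid\mathscr G_k)$. In the usual Gibbs sampler, $\varphi_k$ records the coordinates outside block $k$.

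A sweep applies $\Pi_1,\dots,\Pi_K$ in this order. Each $\Pi_k$ is self-adjoint, so the density of $\mu_t$ with respect to $\pi$ after $t$ sweeps is
$$h_t=T^th_0,\qquad T=\Pi_K\cdots\Pi_1 .$$

We write $H(h)=\int h\log h\,d\pi$. The symbol $\|\cdot\|_p$ denotes both the norm of complex $L^p(\pi)$ and the corresponding operator norm. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

### 2.2 Local stationarity

Let $\mu_{t,k}$ be the law with density $h_{t,k}=\Pi_k\cdots\Pi_1h_t$, where $h_{t,0}=h_t$. By the chain rule for relative entropy,
$$D_t=H(h_t)-H(h_{t+1})=\sum_{k=1}^K\mathrm{KL}(\mu_{t,k-1}\,\|\,\mu_{t,k}).$$
Thus $D_t$ adds up the errors in the $K$ conditional distributions, each measured just before its update.

The dissipation also bounds the bias of the control variates $f-\Pi_kf$. Since $\Pi_k$ fixes $h_{t,k}$, Pinsker's inequality gives
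$$\Big|\int(f-\Pi_kf)\,d\mu_t\Big|\le2\|f\|_\infty\|h_t-h_{t,k}\|_1\le\|f\|_\infty\sqrt{8KD_t}.$$

We define the *local stationarity time* by
$$t_{\rm loc}(\varepsilon)=\min\{t: D_s\le\varepsilon\text{ for all }s\ge t\}.$$

### 2.3 Data augmentation kernels

We call $P$ a *data augmentation kernel* if there is a pair $(U,Y)$ of standard Borel random elements, with $U\sim\pi$, such that $Pf(U)=E[E\{f(U)\mid Y\}\mid U]$. Gibbs kernels have this form, and so do the following kernels, in which $Q$ is any $\pi$-reversible kernel.

- The random sweep kernel $\sum_kw_k\Pi_k$. Take $Y=(J,\varphi_J(U))$, with $J$ an independent index of law $w$.
- The lazy kernel $(I+Q)/2$. Take $Y=(U_0,U_1)$ to be a stationary transition of $Q$, and let $U$ be one of $U_0,U_1$, chosen by a fair coin.
- The square $Q^2$. Take $Y\sim Q(U,\cdot)$, as in Rota (1962).

## 3 Assumptions and local stationarity results

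### 3.1 Assumptions

We use one assumption on the sampler and one on its initial law.

**(A.1)** (Gibbs kernels) $T=\Pi_K\cdots\Pi_1$, where $K\ge2$ and each $\Pi_k$ is a Gibbs kernel for $\pi$.

**(A.2)** (Initial law) $R\ge2$, and $h_0$ is a probability density with $\int h_0^{1+1/R}\,d\pi\le e$.

Assumption (A.2) says that the Rényi divergence of order $1+1/R$ is at most $R$. It holds if $h_0\le e^R$, and it implies $H(h_0)\le R$. On a finite space, every initial law satisfies it with $R=\max\{2,\log(1/\pi_{\min})\}$. No irreducibility, drift or spectral gap condition is needed.

### 3.2 Results

For $\zeta\in[0,1]$, the operator $T+\zeta(I-T)$ skips each sweep with probability $\zeta$, so it is a contraction. Our first result extends this to a parabolic region of complex $\zeta$.

**Proposition 1.** *Assume (A.1). Let $0<q\le1$, $p=1+q$ and $c_0=10^{-6}$. If $\zeta\in\mathbb C$ satisfies*
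$$|\zeta|\le\frac1{K+1},\qquad|\zeta|-\operatorname{Re}\zeta\le\frac{c_0\,q}{K+1},$$
*then $\|T+\zeta(I-T)\|_p\le1$.*

Proposition 1 is proved in Appendix B. Differentiating in $\zeta$ produces the factor $I-T$, and a contour integral then removes the skipped sweeps. This gives the following estimate.

**Theorem 1.** *Assume (A.1). For $0<q\le1$, $p=1+q$ and every integer $t\ge1$,*
$$\|T^t-T^{t+1}\|_p\le\frac{CK}{t\sqrt q}+C\sqrt{t/K}\;e^{-cqt/K}.\tag{3}$$

Taking $q=1/R$ leads to our main result.

**Theorem 2.** *Assume (A.1)–(A.2). Then*
$$D_t\le\frac{CKR^{3/2}}t\qquad\text{for all }t\ge CKR\log R.\tag{4}$$
*In particular, $t_{\rm loc}(\varepsilon)\le CKR^{3/2}/\varepsilon$ for $0<\varepsilon\le1$.*

The next theorem shows that (4) is sharp in all three parameters simultaneously.

**Theorem 3.** *Let $K\ge2$ and $R\ge C\log^2K$, and let $t\ge C(K^2+K\sqrt R)$ be an integer. There are a $K$-component sampler on a finite space, satisfying (A.1), and an initial density $h_0\le e^R$ such that*
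$$D_s\ge cKR^{3/2}/t\qquad\text{for some }s\in[t/2,t].$$

The proofs of Theorems 1–3 are in Appendix B. Applying Theorem 3 with $t$ a small multiple of $KR^{3/2}/\varepsilon$, we find that the worst case under (A.1)–(A.2) is
$$\sup t_{\rm loc}(\varepsilon)\asymp KR^{3/2}/\varepsilon$$
whenever $R\ge C\log^2K$ and $\varepsilon\le c\min\{1,R^{3/2}/K\}$.

We now turn to other samplers.

**Corollary 1.** *Theorem 2 holds for a deterministic sweep of any $K\ge1$ data augmentation kernels. In particular, it holds for lazy Metropolis-within-Gibbs sweeps. It also holds, with $K=1$, for random sweep Gibbs samplers and for lazy reversible chains.*

**Corollary 2.** *Let $(P_t)_{t\ge0}$ be a semigroup of $\pi$-reversible Markov kernels, strongly continuous on $L^2(\pi)$, with Dirichlet form $\mathcal E$. Assume (A.2) and put $h_t=P_th_0$. Then for every $t>0$,*
$$\mathcal E(\sqrt{h_t},\sqrt{h_t})\le CR^{3/2}/t .$$
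*The same bound holds for $-\frac d{dt}H(h_t)$ wherever this derivative exists.*

Proof: deferred to Appendix B.

## 4 Theoretical comparisons

### 4.1 Comparison to Liu et al. (2024)

Let $P$ be a reversible kernel on a finite space, and let $P_t=e^{t(P-I)}$. Then $-\frac d{dt}H(h_t)=\mathcal E(h_t,\log h_t)$ for $t>0$. Liu et al. (2024) call a law $\varepsilon$-locally stationary when this quantity is at most $\varepsilon$. They show that this holds with probability at least $1-\delta$ at a uniform time in $[0,\log(1/\pi_{\min})/(\delta\varepsilon)]$.

By Corollary 2, it holds at every time
$$t\ge C\log^{3/2}(1/\pi_{\min})/\varepsilon .$$
Any property proved for all $\varepsilon$-locally stationary laws therefore holds for the chain from that time on. The exponent $3/2$ cannot be lowered, even for birth-and-death chains.

**Proposition 2.** *For all sufficiently large $n$ and all $0<\varepsilon\le1$, there are a birth-and-death kernel $P$ with $\log(1/\pi_{\min})\le2n$ and a starting state such that $\mathcal E(h_t,\log h_t)\ge\varepsilon$ for some $t\ge n^{3/2}/(84\varepsilon)$.*

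Proof: deferred to Appendix B.

### 4.2 Comparison to bounds for products of projections

It is known that $\|T^t-T^{t+1}\|_p=O(1/t)$ for fixed $K$ and fixed $p\in(1,\infty)$. See Delyon and Delyon (1999) and Badea and Seifert (2016) for Hilbert spaces, and Cohen et al. (2014) for $L^p$. In Hilbert space, Swartworth et al. (2023) determined the union of the numerical ranges of products of $K$ projections and obtained bounds with explicit dependence on $K$.

Theorem 1 adds the joint dependence on $K$ and $p$ as $p\downarrow1$, which to our knowledge is new. Theorem 3 and Lemma 3 show that its leading term has the right order when $1/q\ge C\log^2K$.

For reversible semigroups, Liskevich and Perelmuter (1995) proved analyticity on $L^p$ in a sector whose angle is of order $\sqrt{p-1}$. Their theorem could replace Theorem 1 in the proof of Corollary 2. It does not apply to sweeps.

### 4.3 Discussion

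A heuristic explains the exponent $3/2$. Thermodynamic uncertainty relations (Barato and Seifert, 2015; Liu, Gong and Ueda, 2020) suggest that a reversible process which dissipates entropy $R$ can measure a time $t$ only to precision $t/\sqrt R$. If this clock triggers the release of another $R$ units of entropy, the peak dissipation rate is $R^{3/2}/t$. The example behind Theorem 3 uses the cyclic order of the updates to make the clock $K$ times more precise.

The Rényi condition (A.2) cannot be weakened to a bound on $H(h_0)$, although such a bound suffices for (2). To see this, apply Theorem 3 with $K=2$ and $t\asymp\sqrt R$, so that $D_s\ge cR$. Multiply both $\pi$ and $\mu_0$ by $1/R$, and put the remaining mass of each on one new isolated state. Then $H(h_0)\le1$, while $D_s\ge c$ at a time $s$ that tends to infinity with $R$.

## 5 Examples

### 5.1 Ising model

Let $\pi(x)\propto\exp(\sum_{i<j}J_{ij}x_ix_j)$ on $\{-1,1\}^n$, where $n\ge2$, $J$ is symmetric and $\max_i\sum_j|J_{ij}|\le J_*$. Every initial law satisfies (A.2) with $R=n(1+J_*)$.

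If the interaction graph is properly colored with $K$ colors, then updating one color class is a Gibbs kernel. For fixed $J_*$, the resulting sweep has $t_{\rm loc}(\varepsilon)=O(Kn^{3/2}/\varepsilon)$. This is $O(n^{3/2}/\varepsilon)$ for the checkerboard sweep on a grid, and $O(n^{5/2}/\varepsilon)$ for any site-by-site sweep. These bounds hold at every temperature, including those at which mixing takes superpolynomial time.

### 5.2 Langevin diffusion

Let $\pi(dx)=Z^{-1}e^{-V(x)}dx$ on $\mathbb R^d$, where $\nabla V$ is $L$-Lipschitz and $\nabla V(0)=0$. Start the diffusion $dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t$ from $N(0,L^{-1}I)$. Since $V(x)\le V(0)+L|x|^2/2$, Assumption (A.2) holds with
$$R=\max\{2,\;V(0)+\log Z+(d/2)\log(L/2\pi)\}.$$
The relative Fisher information of the law of $X_t$ equals $4\mathcal E(\sqrt{h_t},\sqrt{h_t})$. By Corollary 2, it is at most $CR^{3/2}/t$ at every $t>0$, with no convexity assumption on $V$.

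## 6 Conclusions and discussion

Gibbs samplers and reversible chains become locally stationary in polynomial time and remain so. The worst-case number of sweeps is of order $KR^{3/2}/\varepsilon$, compared with $R/\varepsilon$ for a random iterate.

Some questions remain. The samplers in Theorem 3 condition on general functions of the state, and the factor $K$ might be smaller for site-by-site sweeps of bounded-degree models. We have not determined the worst case of $D_t$ when $t$ is of smaller order than $K^2+KR\log R$. Finally, our proofs use exact invariance of $\pi$, so they do not cover the unadjusted Langevin algorithm.

# Supplementary material

Appendix A contains four lemmas. Appendix B proves the results of Sections 3 and 4 in the order in which they were stated.

## A Proofs of Lemmas

Let $0<q\le1$ and $p=1+q$. For $z\in\mathbb C$, put $z^*=|z|^{p-2}\bar z$, with $0^*=0$. The Bregman divergence of the convex function $|z|^p$ is
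$$B(a,b)=|a|^p-|b|^p-p\operatorname{Re}\{b^*(a-b)\}\ge0 .$$
The argument of $0$ may be chosen arbitrarily in what follows.

**Lemma 1.** *Let $a,b\in\mathbb C$ and $\Delta=\arg a-\arg b$.*

*(i) We have $B(a,b)=B(|a|,|b|)+p|a||b|^q(1-\cos\Delta)$, and*
$$q\,(|a|^{p/2}-|b|^{p/2})^2\le B(|a|,|b|)\le(|a|^{p/2}-|b|^{p/2})^2 .$$

*(ii) If $b\ne0$, then $B(a,b)\le|b|^{p-2}|a-b|^2$. In all cases, $B(a,b)\le6|a-b|^p$.*

Proof: (i) The identity follows from $B(a,b)=|a|^p+q|b|^p-p|a||b|^q\cos\Delta$. The inequalities are clear if $b=0$. Otherwise, scale so that $|b|=1$ and put $y=|a|^{p/2}$. Then
$$B(|a|,1)=y^2+q-py^{2/p}.$$
Bernoulli's inequality gives $py^{2/p}\ge p+2(y-1)$, which is the upper bound. The weighted AM–GM inequality gives $py^{2/p}\le(1-q)y^2+2qy$, which is the lower bound.

(ii) By concavity of $s\mapsto s^{p/2}$,
$$|a|^p\le|b|^p+\tfrac p2|b|^{p-2}\big[2\operatorname{Re}\{\bar b(a-b)\}+|a-b|^2\big].$$
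This proves the first claim, and the first claim implies the second when $|a-b|\le|b|$. If $|a-b|>|b|$, then $B(a,b)\le|a|^p+p|b|^q|a-b|\le6|a-b|^p$. ∎

The next lemma is the polygon inequality. The factor $q^{-1/2}$ in (6) is the source of the exponent $3/2$.

**Lemma 2.** *Let $z_0,\dots,z_N\in\mathbb C$, and put*
$$E=\sum_{k=1}^NB(z_{k-1},z_k),\qquad F=B(z_0,z_N),\qquad r=\max(|z_0|,|z_N|).$$
*Then*
$$F\le13NE/q,\qquad|z_0-z_N|^2r^{p-2}\le16NE/q\quad(\text{if }r>0),\tag{5}$$
*and*
$$\Big|\operatorname{Im}(z_N^*z_0)-\sum_{k=1}^N\operatorname{Im}(z_k^*z_{k-1})\Big|\le\frac{4NE+3\sqrt{NEF}}{\sqrt q}.\tag{6}$$

Proof: Let $m$ and $M$ be the minimum and maximum of the $|z_k|^p$, and let $d=\sqrt M-\sqrt m$. Put
$$\Delta_k=\arg z_{k-1}-\arg z_k,\quad\Delta=\sum_k\Delta_k,\quad v_k=|z_{k-1}||z_k|^q,\quad v=|z_0||z_N|^q .$$
The numbers $v_k$ and $v$ lie in $[m,M]$. Lemma 1(i) and the Cauchy–Schwarz inequality give
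$$d^2\le NE/q,\qquad\sum_kv_k(1-\cos\Delta_k)\le E,\qquad v(1-\cos\Delta)\le F.\tag{7}$$
Let $S=\frac12\big(\sum_k|e^{i\Delta_k}-1|\big)^2$. Then $1-\cos\Delta\le S\le N\sum_k(1-\cos\Delta_k)$, so $mS\le NE$. Since $M\le2m+2d^2$,
$$M(1-\cos\Delta)\le2NE+4d^2\le6NE/q .$$

Lemma 1(i) now gives $F\le d^2+2M(1-\cos\Delta)\le13NE/q$. Next, let $x=\min(|z_0|,|z_N|)/r$. Since $1-x\le2(1-x^{p/2})$,
$$|z_0-z_N|^2r^{p-2}=r^p\{(1-x)^2+2x(1-\cos\Delta)\}\le4d^2+2M(1-\cos\Delta)\le16NE/q .$$
This proves (5).

The left side of (6) equals $|v\sin\Delta-\sum_kv_k\sin\Delta_k|$. We first replace each weight by $m$. Using $v_k-m\le2d\sqrt{v_k}$, the same bound for $v$, the inequality $\sin^2\le2(1-\cos)$ and (7), we obtain
$$\sum_k(v_k-m)|\sin\Delta_k|\le2d\sqrt{2NE}\le\frac{3NE}{\sqrt q},\qquad(v-m)|\sin\Delta|\le2d\sqrt{2F}\le\frac{3\sqrt{NEF}}{\sqrt q}.$$
Finally,
$$e^{i\Delta}-1-\sum_k(e^{i\Delta_k}-1)=\sum_k(e^{i\Delta_k}-1)\big(e^{i(\Delta_1+\dots+\Delta_{k-1})}-1\big),$$
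and the right side has modulus at most $S$. Taking imaginary parts gives $m|\sin\Delta-\sum_k\sin\Delta_k|\le NE$. Adding the three bounds proves (6). ∎

Lemma 3 converts an operator bound into an entropy bound.

**Lemma 3.** *Assume (A.1)–(A.2), and let $q=1/R$ and $t\ge10$. If*
$$\omega\ge\max\big\{4/t,\;2\|(I-T)T^{\lceil t/5\rceil}\|_p\big\},$$
*then $D_t\le5R\omega$.*

Proof: For $x>0$, define
$$\gamma(x)=\int\{(x-h_t)_+-(x-h_{t+1})_+\}\,d\pi=\int\{(h_t-x)_+-(h_{t+1}-x)_+\}\,d\pi .$$
The two integrals agree because both densities have mass one. Jensen's inequality gives $\gamma(x)\ge0$, and clearly $\gamma(x)\le x$. Apply Taylor's formula
$$\phi(a)=\phi(1)+\phi'(1)(a-1)+\int_0^1(x-a)_+\phi''(x)\,dx+\int_1^\infty(a-x)_+\phi''(x)\,dx$$
to $\phi(a)=a\log a$ and to $\phi(a)=a^p$. This yields
$$D_t=\int_0^\infty\frac{\gamma(x)}x\,dx,\qquad\|h_t\|_p^p-\|h_{t+1}\|_p^p=pq\int_0^\infty\gamma(x)x^{q-1}\,dx .$$
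Since $T$ is a contraction and $\|h_0\|_p^p\le e$, it follows that
$$\int_1^\infty\frac{\gamma(x)}x\,dx\le\frac1q\|h_t\|_p^q\,\|h_t-h_{t+1}\|_p\le\frac{eR\omega}2.\tag{8}$$

We claim that $\gamma(x)\le3\omega\sqrt x$ for $x\le1$. If $x\le\omega^2$, this follows from $\gamma(x)\le x$, so suppose that $x>\omega^2$. Put $a_s=\int_{\{h_t<x\}}h_s\,d\pi$. Then
$$a_s\ge0,\qquad a_t\le x,\qquad\gamma(x)\le a_{t+1}-a_t .$$
For $s\ge t/2$ we have $\lfloor s/2\rfloor\ge\lceil t/5\rceil$, and therefore
$$|a_{s+2}-2a_{s+1}+a_s|\le\|(I-T)^2T^sh_0\|_p\le e(\omega/2)^2\le\omega^2 .$$
Hence, for every integer $1\le m\le t/2$,
$$x\ge a_t-a_{t-m}\ge m\gamma(x)-m^2\omega^2 .$$
Take $m=\lceil\sqrt x/\omega\rceil$, which satisfies $m\le2\sqrt x/\omega\le t/2$. This proves the claim.

It follows that $\int_0^1\gamma(x)x^{-1}dx\le6\omega\le3R\omega$. Together with (8), this proves the lemma. ∎

For the lower bound we use the following sampler, which we call an *$\eta$-clock*. Its states are $0,1,\dots,K$, with stationary weights proportional to $\eta,1,\dots,1$. Update $k$ redraws the state within $\{0,k\}$ if it lies in that set, and otherwise does nothing. This is a weighted version of a scan order example of Roberts and Rosenthal (2015) and He et al. (2016).

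We start the clock uniformly on $\{1,\dots,\lceil K/6\rceil\}$ and write $Y_s$ for its state after $s$ sweeps. For $\eta\le1/3$, its initial density is at most $7<e^2$.

**Lemma 4.** *There is an absolute $\eta_*\in(0,1/3]$ such that, for all $K\ge2$ and $0<\eta\le\eta_*$, there exist $\kappa\in\mathbb C$ and a complex function $f$ with the following properties.*

*(i) $f(0)=f(1)$, and $3\eta/K\le|\kappa|\le8\eta/K$.*

*(ii) The process $e^{-\kappa s}f(Y_s)$ is a martingale whose mean has modulus at least $1/3$.*

*(iii) $|e^{-\kappa s}f(Y_s)|\le C$ for $0\le s\le K^2/\eta$.*

Proof: Let $\xi_0=e^{2\pi i/K}$. Then $4/K\le|\xi_0-1|\le2\pi/K$ and $\operatorname{Re}(\xi_0-1)=O(K^{-2})$. On the disc $|\kappa|\le8\eta/K$,
$$\Psi(\kappa):=-\log\{1+\eta(1-\xi_0e^{-\kappa/K})\}=\eta(\xi_0-1)+O(\eta^2/K^2),$$
with an absolute implied constant. For small $\eta_*$, the map $\Psi$ sends this disc into itself, so it has a fixed point $\kappa$. The expansion gives $|\kappa|\ge3\eta/K$ and $|\operatorname{Re}\kappa|\le C\eta/K^2$.

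Put $\lambda=e^\kappa$ and $\xi=\xi_0e^{-\kappa/K}$. Then
$$\lambda\xi^K=1,\qquad\lambda^{-1}=1+\eta(1-\xi).$$
Define $f(0)=1$ and $f(k)=\xi^{k-1}$ for $k\ge1$. We compute $\Pi_1\cdots\Pi_Kf$, applying $\Pi_K$ first. By downward induction, just before $\Pi_k$ is applied, the function equals $\lambda\xi^k$ at $0$ and $\xi^{k-1}$ at $k$. Indeed, $\Pi_k$ replaces both values by
$$\frac{\xi^{k-1}+\eta\lambda\xi^k}{1+\eta}=\lambda\xi^{k-1}.$$
Thus $\Pi_1\cdots\Pi_Kf=\lambda f$, which is the martingale property.

Finally, $f(k)=\xi_0^{k-1}\{1+O(\eta)\}$ for $k\ge1$, and $\operatorname{Re}\xi_0^{k-1}\ge1/2$ on the starting states. This gives the bound on the mean. With the bound on $\operatorname{Re}\kappa$, it also gives (iii). ∎

## B Proofs of Theorems, Corollaries, and Propositions

**Proof of Proposition 1:** Put $N=K+1$ and $\rho=|\zeta|\le1/3$. We may assume $\rho>0$. Write $\zeta-\rho=-x+iy$ and $\beta=xN/q$. Then
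$$x\ge0,\qquad x^2+y^2=2\rho x,\qquad\beta\le c_0 .$$
Fix $g\in L^p(\pi)$ and define the functions
$$z_0=g,\qquad z_k=\Pi_kz_{k-1}\ \ (1\le k\le K),\qquad\delta=z_0-z_K,\qquad z_N=w=z_K+\rho\delta .$$
We must show that $w'=w+(\zeta-\rho)\delta$ satisfies $\|w'\|_p\le\|g\|_p$. Define $E$, $F$ and $r$ pointwise as in Lemma 2.

For $k\le K$, the function $z_k^*$ is $\mathscr G_k$-measurable and lies in $L^{p/q}(\pi)$. Hence
$$\int z_k^*(z_{k-1}-z_k)\,d\pi=0.\tag{9}$$
We will use (9) together with telescoping over one sweep. The $L^2$ form of this cancellation appears in the computation of optimal control variate weights by Berg et al. (2019, Corollary 1).

*The gain at $\zeta=\rho$.* By (9),
$$\int\sum_{k\le K}B(z_{k-1},z_k)\,d\pi=\|z_0\|_p^p-\|z_K\|_p^p .$$
Since $w=(1-\rho)z_K+\rho z_0$, we also have the pointwise identity
$$(1-\rho)B(z_K,w)+\rho B(z_0,w)=(1-\rho)|z_K|^p+\rho|z_0|^p-|w|^p.\tag{10}$$
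Therefore
$$\|g\|_p^p-\|w\|_p^p=\int G\,d\pi,\qquad G:=(1-\rho)E+\rho F.\tag{11}$$
Note that $E\le3G/2$ and $\rho F\le G$, and that (10) is at most $G$.

*The linear term.* By the definition of $B$,
$$\|w'\|_p^p-\|w\|_p^p=p\operatorname{Re}\Big\{(\zeta-\rho)\int w^*\delta\,d\pi\Big\}+\int B(w',w)\,d\pi.\tag{12}$$
Subtracting the mean-zero terms (9) gives $\int w^*\delta\,d\pi=\int\Lambda\,d\pi$, where
$$\Lambda=z_N^*(z_0-z_N)-\sum_{k=1}^Nz_k^*(z_{k-1}-z_k).$$
The terms $|z_k|^p$ telescope, so $p\operatorname{Re}\Lambda=E-F$. The imaginary part of $\Lambda$ is bounded by (6). Using (5), $|y|\le\sqrt{2\rho\beta q/N}$ and $\rho N\le1$, we obtain
$$\begin{aligned}p\operatorname{Re}\{(\zeta-\rho)\Lambda\}&\le xF+2|y|\,|\operatorname{Im}\Lambda|\\&\le13\beta E+\sqrt{2\beta}\,\big(8E+6\sqrt{\rho EF}\big)\le48\sqrt\beta\,G.\end{aligned}\tag{13}$$

*The remainder.* We claim that, pointwise,
$$B(w',w)\le324\sqrt\beta\,G.\tag{14}$$
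We may assume $\delta\ne0$. Since $z_0-w=(1-\rho)\delta$, inequality (5) gives
$$x|\delta|^2r^{p-2}\le\tfrac94\cdot16\beta E\le54\beta G.\tag{15}$$

Suppose first that $|w|\ge\rho|\delta|/2$. Then $r\le|w|+|\delta|\le3|w|/\rho$, so $|w|^{p-2}\le3r^{p-2}/\rho$. Lemma 1(ii) and (15) give
$$B(w',w)\le2\rho x|\delta|^2|w|^{p-2}\le6x|\delta|^2r^{p-2}\le324\beta G .$$

Now suppose that $|w|<\rho|\delta|/2$. Then
$$|z_K|\ge|w|,\qquad|w|\le|\delta|/6,\qquad|\delta|/2\le|z_0|\le|\delta| .$$
By (10), $G\ge\rho(|z_0|^p-|w|^p)\ge\rho|\delta|^p/6$. Since $r\le|\delta|$, inequality (15) gives $x|\delta|^p\le54\beta G$. As $|\zeta-\rho|=\sqrt{2\rho x}\le1$, Lemma 1(ii) yields
$$B(w',w)\le6\sqrt{2\rho x}\,|\delta|^p\le6\sqrt{2\cdot6G\cdot54\beta G}\le153\sqrt\beta\,G .$$
This proves (14).

Combining (11)–(14), we get
$$\|w'\|_p^p\le\|g\|_p^p-(1-372\sqrt\beta)\int G\,d\pi\le\|g\|_p^p .\qquad∎$$

**Proof of Theorem 1:** Put $A=I-T$, $N=K+1$ and $b=c_0q/(2N)$. We abbreviate $T+uI$ to $T+u$. Since $\|AT^t\|_p\le2$, we may assume $t\ge4N$. Let
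$$\Omega=\{u\in\mathbb C:\ |u|\le1/(2N),\ |u|-\operatorname{Re}u\le b\}.$$
For $u\in\Omega$, the number $\zeta=u/(1+u)$ satisfies $|\zeta|\le1/N$ and
$$|\zeta|-\operatorname{Re}\zeta=\frac{|u||1+u|-|u|^2-\operatorname{Re}u}{|1+u|^2}\le2(|u|-\operatorname{Re}u)\le2b .$$
Proposition 1 therefore gives
$$\|T+u\|_p\le|1+u|\qquad(u\in\Omega).\tag{16}$$

We recover $T^t$ by a saddle point integral, as in analytic depoissonization (Jacquet and Szpankowski, 1998). Let
$$j=\lfloor t/(4N)\rfloor,\qquad n=t+j,\qquad\rho=j/t\in[1/(8N),1/(4N)] .$$
With $u=\rho e^{i\phi}$, the binomial theorem gives
$$\binom nj\rho^jAT^t=\frac1{2\pi}\int_{-\pi}^\pi A(T+u)^ne^{-ij\phi}\,d\phi .$$
By Stirling's formula, $\binom nj\rho^j(1+\rho)^{-n}=\binom nj(j/n)^j(t/n)^t\ge c/\sqrt j$. Hence
$$\|AT^t\|_p\le C\sqrt j\int_{-\pi}^\pi\frac{\|A(T+u)^n\|_p}{(1+\rho)^n}\,d\phi.\tag{17}$$

First consider the arc where $\rho(1-\cos\phi)\le b/4$. Put $\theta=\sqrt{\rho b/8}$, so that $c\sqrt q/K\le\theta\le\rho$. We claim that $\Omega$ contains every $u'$ with $|u'-u|\le\theta$.

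Clearly $|u'|\le2\rho\le1/(2N)$. Choose square roots $\sigma,\sigma'$ of $u,u'$ with $|\sigma'+\sigma|\ge|\sigma|$. Then $|\sigma'-\sigma|\le\theta/\sqrt\rho=\sqrt{b/8}$. The identity $|u|-\operatorname{Re}u=2(\operatorname{Im}\sigma)^2$ gives $|\operatorname{Im}\sigma|\le\sqrt{b/8}$. Hence $|u'|-\operatorname{Re}u'=2(\operatorname{Im}\sigma')^2\le b$, which proves the claim.

By (16), the analytic function $u'\mapsto\{(T+u')/(1+u')\}^{n+1}$ has norm at most one on this disc. Its derivative at $u$ is $(n+1)A(T+u)^n(1+u)^{-n-2}$. Cauchy's estimate therefore gives
$$\|A(T+u)^n\|_p\le\frac{2|1+u|^n}{t\theta}.$$
Moreover,
$$\Big(\frac{|1+u|}{1+\rho}\Big)^n\le\exp\Big\{-\frac{j(1-\cos\phi)}{1+\rho}\Big\}\le e^{-cj\phi^2}.$$
This arc thus contributes at most $C/(t\theta)\le CK/(t\sqrt q)$ to (17).

On the remaining arc, choose $\rho'<\rho$ with $\rho'(1-\cos\phi)=b/4$. Then $u'=\rho'e^{i\phi}$ lies in $\Omega$, and $|1+u'|^2=(1+\rho')^2-b/2$. By (16),
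$$\|T+u\|_p\le|1+u'|+\rho-\rho'\le1+\rho-\frac b{4(1+\rho)}\le(1+\rho)(1-b/8).$$
This arc contributes at most $C\sqrt j\,e^{-bt/8}$ to (17). The two contributions give (3). ∎

**Proof of Theorem 2:** Apply Theorem 1 with $q=1/R$ at time $s=\lceil t/5\rceil$, and put $\ell=s/(KR)$. Up to a constant, the ratio of the second term of (3) to the first is $R\ell^{3/2}e^{-c\ell}$. This is bounded once $\ell\ge(2/c)\log R$.

Hence, for $t\ge CKR\log R$, Lemma 3 applies with $\omega=CK\sqrt R/t$ and gives (4). The bound on $t_{\rm loc}(\varepsilon)$ follows because $\log R\le\sqrt R$. ∎

**Proof of Theorem 3:** We use many clocks to detect time $t$, and one extra bit that releases entropy when they do.

*The clocks.* Let $L=\lceil\log_2K\rceil+4$, and put $\eta_l=2^{-l}K^2/t$ for $l=0,\dots,L$. Since $t\ge CK^2$, each $\eta_l$ is at most $\eta_*$. Let $\kappa_l$, $f_l$ and $b_l$ be the exponent, function and martingale mean that Lemma 4 provides for $\eta_l$. Then
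$$|\kappa_L|\,t\le\tfrac12,\qquad|\kappa_{l-1}|\le6|\kappa_l|,\qquad|\kappa_0|\ge3K/t.\tag{18}$$

For each $l$, take $n_l$ copies of the $\eta_l$-clock. All copies are independent, and update $k$ acts on all of them simultaneously. Let $Z_l(s)$ be the average of $f_l$ over group $l$ after $s$ sweeps. Since $t\le K^2/\eta_l$, Lemma 4 and Doob's inequality give an absolute constant $C_1$ such that
$$\Pr\Big\{\max_{s\le t}\Big|\frac{Z_l(s)}{b_le^{\kappa_ls}}-1\Big|>r_l\Big\}\le\frac{C_1}{n_lr_l^2}\qquad(r_l>0).\tag{19}$$

For $l\ge1$, choose $r_l=1/100$ and $n_l=\lceil2\cdot10^5C_1L\rceil$. For $l=0$, choose $n_0=\lfloor R/8\rfloor$ and $r_0=\sqrt{20C_1/n_0}$. Since $R\ge C\log^2K$, we have $r_0\le1/100$ and $\sum_ln_l\le R/4$. The joint initial density of the clocks is thus at most $e^{R/2}$. With probability at least $0.9$, none of the events in (19) occurs. We call this the good event.

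Let $\mathcal A$ be the set of clock configurations whose group averages satisfy
$$\Big|\frac{Z_l}{b_le^{\kappa_lt}}-1\Big|\le r_l\qquad\text{for all }l .$$
Let $\tau$ be the first $s\ge0$ at which the clocks lie in $\mathcal A$. On the good event, $\tau\le t$ and
$$|e^{\kappa_l(t-\tau)}-1|\le\frac{2r_l}{1-r_l}\le3r_l\qquad\text{for all }l .$$

For $|z|\le1/2$ we have $|e^z-1|\ge|z|/2$. So $|\kappa_l|(t-\tau)\le1/2$ implies $|\kappa_l|(t-\tau)\le6r_l$. By (18), this in turn implies $|\kappa_{l-1}|(t-\tau)\le1/2$ when $l\ge1$. Descending from $l=L$, we reach $t-\tau\le6r_0/|\kappa_0|\le2r_0t/K$. With $W=\lceil2r_0t/K\rceil$, we conclude that
$$\Pr(t-W\le\tau\le t)\ge0.9,\qquad W\le t/2,\qquad W+1\le\frac{Ct}{K\sqrt R}.\tag{20}$$

*The bit.* Add a variable $y\in\{0,1\}$. Under $\pi$ it is independent of the clocks and has law $\nu$, where $\nu(0)=e^{-R/2}$. Start it at $y=0$, so that $h_0\le e^R$.

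For $k\ge2$, update $k$ conditions on $y$ in addition to its conditioning on the clocks. Update $1$ conditions instead on $y\mathbf 1_{\mathcal A^c}$ in addition to its conditioning on the clocks. Because $f_l(0)=f_l(1)$, the first clock update preserves membership in $\mathcal A$. These $K$ Gibbs kernels therefore move the clocks exactly as before. The bit is redrawn from $\nu$ precisely in those sweeps that begin in $\mathcal A$.

By the chain rule, $H(h_s)=H_s^{\rm cl}+\Gamma_s$. Here $H_s^{\rm cl}$ is the relative entropy of the clocks, which is nonincreasing in $s$. The term $\Gamma_s$ is the mean relative entropy, with respect to $\nu$, of the bit given the current clock configuration.

By convexity, $\Gamma_s$ can only decrease if we drop the conditioning, and can only increase if we condition on the whole clock path. Hence (20) gives
$$\Gamma_{t-W}\ge0.9\cdot\frac R2-\log2,\qquad\Gamma_{t+1}\le\Pr(\tau>t)\,\frac R2\le0.1\cdot\frac R2 .$$
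It follows that $\sum_{s=t-W}^tD_s\ge0.4R-\log2\ge R/3$. By (20), one of these $W+1$ terms is at least $cKR^{3/2}/t$. ∎

**Proof of Corollary 1:** Let $P_k$ be represented by the pair $(U,Y_k)$. Construct $U,Y_1,\dots,Y_K$ on one space, with the $Y_k$ conditionally independent given $U$. On this space, consider the $2K$-component sweep that conditions in turn on
$$Y_1,\ U,\ Y_2,\ U,\ \dots,\ Y_K,\ U .$$
It maps $h(U)$ to $(P_K\cdots P_1h)(U)$. Each $P_k$ is self-adjoint, so this is the evolution of densities under the original sweep. Lifting $h$ to $h(U)$ preserves both entropy and (A.2), so Theorem 2 applies. ∎

**Proof of Corollary 2:** Fix $t>0$, and let $\delta=t/m$ for a large integer $m$. The kernel $P_\delta=Q^2$, where $Q=P_{\delta/2}$, is a data augmentation kernel. Corollary 1 at step $m$ gives
$$H(h_t)-H(h_{t+\delta})\le CR^{3/2}\delta/t.\tag{21}$$
Dividing by $\delta$ and letting $m\to\infty$ proves the claim about the derivative.

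Next write $h=h_t$. The inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives
$$\begin{aligned}H(h)-H(Qh)&\ge\iint\big\{\sqrt{h(y)}-\sqrt{Qh(x)}\big\}^2Q(x,dy)\,\pi(dx)\\&\ge\int\{Qh-(Q\sqrt h)^2\}\,d\pi=\langle\sqrt h,(I-P_\delta)\sqrt h\rangle .\end{aligned}$$
The left side is bounded by (21), because $H(Qh)\ge H(P_\delta h)$. After division by $\delta$, the right side tends to $\mathcal E(\sqrt h,\sqrt h)$. ∎

**Proof of Proposition 2:** Put $a=42\varepsilon/\sqrt n$, which is at most $1/3$ for large $n$. On $\{0,\dots,n+1\}$, let the chain jump

- up at rate $2a$ from each $i\le n$,
- down at rate $a$ from each $1\le i\le n$, and
- down at rate $2^{1-n}a$ from $n+1$.

The total rate from each state is at most one, so the generator has the form $P-I$. The stationary weights are $2^i$ for $i\le n$ and $2^{2n}$ at $n+1$. Hence
$$\pi_{\min}\ge2^{-2n-1},\qquad\pi(\{0,\dots,n\})\le2^{1-n}\pi(n+1).$$

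Start the chain at $0$, and let $\tau$ be the hitting time of $n+1$. The function $u(i)=i+2^{-i}$ solves the Poisson equation $(P-I)u=a$ on $\{0,\dots,n\}$. Thus $u(X_{t\wedge\tau})-a(t\wedge\tau)$ is a martingale, and its predictable quadratic variation grows at rate at most $3a$. Optional stopping gives
$$E(a\tau)=n+2^{-n-1},\qquad\operatorname{Var}(a\tau)\le3(n+1).$$
Put $t_\pm=(n\pm7\sqrt n)/a$. For large $n$, Chebyshev's inequality gives $\Pr(t_-<\tau\le t_+)\ge0.9$.

By stationarity, a chain started at $n+1$ is elsewhere at any given time with probability at most $2^{1-n}$. Therefore
$$\Pr(X_{t_-}\le n)\ge0.9,\qquad\Pr(X_{t_+}\le n)\le0.1+2^{1-n}.$$
Applying data processing to the event $\{X_{t_-}\le n\}$, and using $H(h_t)\le E\log\{1/\pi(X_t)\}$ at time $t_+$, we get
$$H(h_{t_-})\ge\{0.9(n-1)-1\}\log2,\qquad H(h_{t_+})\le\{1+(0.1+2^{1-n})(2n+1)\}\log2 .$$
For large $n$, the difference is at least $n/3$. By the mean value theorem, some $t\in[t_-,t_+]$ satisfies
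$$\mathcal E(h_t,\log h_t)\ge\frac{n/3}{14\sqrt n/a}=\varepsilon .$$
Finally, $t\ge t_-\ge n/(2a)=n^{3/2}/(84\varepsilon)$. ∎
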